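\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\too}{\longrightarrow}
\newcommand{\esp}{\quad\mbox{and}\quad}

\newtheorem{Def}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{exem}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{On generalized pseudo-Hessian structures near singular points and their linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
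Benayadi and Boucetta showed that the dual of a commutative associative algebra $\A$ carries a linear generalized pseudo-Hessian structure whose leaves are the orbits of $(a,y)\mapsto\exp(L_a^*)(y)$. They left open the problem of a normal form at a singular point of an arbitrary structure. We give such a normal form at every point, with no hypothesis. If $m$ is the dimension of the nilpotent factor of the isotropy algebra then, after adding the Hessian of one smooth function to the metrics of the leaves, the structure becomes affine along a foliation by affine subspaces of codimension $m$. The number $m$ is optimal for every rank and every algebra. In particular, the description of the leaves as orbits holds for all nonlinear structures with unital isotropy algebra. We also solve the linearization problem: every structure with linear part given by $\A$ is linearizable if and only if $\A$ has a unit, and this is also the exact condition for the singular point to be stable.
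\end{abstract}

\begin{keyword}
pseudo-Hessian manifolds \sep Koszul-Vinberg structures \sep normal forms \sep linearization \sep commutative associative algebras
\MSC 53A15 \sep \MSC 53D17 \sep \MSC 37G05
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{section1}

Let $(M,\na)$ be an affine manifold, that is, a manifold with a flat torsion-free connection. A \emph{generalized pseudo-Hessian structure} on $M$ is a symmetric bivector field $h$, viewed also as a map $T^*M\too TM$, such that
\begin{equation}\label{codazzi}
(\na_{h\alpha}h)(\beta,\gamma)=(\na_{h\beta}h)(\alpha,\gamma),\qquad \alpha,\beta,\gamma\in\Omega^1(M).
\end{equation}
This notion is due to Benayadi and Boucetta \cite{BB}. Later papers call it a contravariant pseudo-Hessian or Koszul-Vinberg structure \cite{ABB1,ABB2,WLS}, and we will write \emph{K-V structure} for short. The invertible solutions of \eqref{codazzi} are the inverses of pseudo-Hessian metrics \cite{Shima}. In general, $\im h$ defines a singular foliation with pseudo-Hessian leaves, and $\A_p=\ker h(p)$ is a commutative associative algebra, the \emph{isotropy algebra} at $p$. The main construction of \cite[Theorem 7.1]{BB} goes in the other direction. For any finite dimensional commutative associative algebra $\A$, the formula
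\begin{equation}\label{linear}
h_\A(y)(a,b)=\la ab,y\ra,\qquad a,b\in\A,\ y\in\A^*,
\end{equation}
defines a K-V structure on $\A^*$, and its leaves are the orbits of the action $(a,y)\mapsto\exp(L_a^*)(y)$ of $(\A,+)$, where $L_a(b)=ab$.

It is natural to ask how much of this description survives for a nonlinear structure. A local model near points of constant rank is given in \cite[Theorem 6.3]{BB}, and the case of a singular point is posed there as an open problem. Abouqateb, Boucetta and Bourzik \cite{ABB1} classified the structures of degree at most one and observed that a product decomposition in affine coordinates, as in Weinstein's splitting theorem \cite{W}, can fail even at regular points. In \cite{ABB2} they showed that transversals inherit a K-V structure. Deformations and their cohomology are studied in \cite{LLS}. To our knowledge, the closest known normal form comes from toric K\"ahler geometry. At the boundary of a Delzant polytope, first order conditions on the inverse of a Hessian metric force its potential to be a multiple of $\sum y_i\ln y_i$ plus a smooth function \cite{G,Ab,ACGT}; see also \cite{FM}. In the present language this is the case $\A_p=\R^d$.

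In this paper, we give a normal form at an arbitrary point. The affine group is too small to remove higher order terms. Following the toric case, we therefore allow the \emph{gauge transformations}
\[ h^f=(1+h\circ\na df)^{-1}\circ h,\qquad f\in C^\infty(M). \]
They move no point and keep the connection, the leaves and the isotropy algebras. Their only effect is to add the Hessian of $f$ to the metric of each leaf. Let $r$ be the rank of $h(p)$, write $\A_p$ as the product of a unital algebra and a nilpotent algebra, and let $m$ be the dimension of the latter. Our main result (Theorem \ref{main}) gives an explicit formula for a gauge transform $h^f$ near $p$. It shows that \emph{$h^f$ is affine along the leaves of a foliation by affine subspaces of codimension $m$}. For no value of $r$ and no algebra can $m$ be lowered (Proposition \ref{optimal}). When $\A_p$ has a unit the formula is
\[ h^f=\sum_{i=1}^r\partial_{x_i}\otimes\partial_{x_i}+h_{\A_p}(y) \]
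in affine coordinates $(x,y)\in\R^r\times\A_p^*$. So the leaves of $h$ itself are, near $p$, the products of $\R^r$ with the orbits found in \cite{BB}, and their potentials are explicit (Corollary \ref{unital}). Conversely, all K-V structures with linear part $h_\A$ are gauge transforms of $h_\A$ \emph{if and only if} $\A$ has a unit. The same condition characterizes the stability of the zero of $h_\A$ (Theorem \ref{iff}). The normal form leaves free some data along an $m$-dimensional submanifold. We do not classify these data. Example \ref{convex} shows that, already for one fixed algebra, they include an arbitrary strongly convex hypersurface.

Several ideas are borrowed from Poisson geometry. The gauge transformations are the symmetric analogue of those of \v Severa and Weinstein \cite{SW}. The statements are modelled on the normal form around Poisson transversals \cite{FrM}, on Conn's linearization theorem \cite{Conn}, on the Levi decomposition \cite{MZ} and on the stability theorem of \cite{CF}. The use of an Euler-like vector field to produce a tubular neighborhood follows Bursztyn, Lima and Meinrenken \cite{BLM}. These results do not preserve an affine structure, and our proofs do not depend on them.

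The paper is arranged as follows. Section \ref{section2} contains the basic tools. In Section \ref{section3}, we reduce the local study to a transversal. In Section \ref{section4}, we show that every idempotent of an isotropy algebra determines a submanifold and that $h$ is linearizable around it. The normal form and its optimality are proved in Section \ref{section5}. Section \ref{section6} treats the linearization problem and ends with examples.

{\bf Notations:} All objects are smooth and all algebras are real, finite dimensional, commutative and associative. The zero algebra counts as unital. The pairing of $V^*$ with $V$ is $\la\;,\;\ra$, the annihilator of a subspace $F$ is $F^\circ$, and $H_f=\na df:TM\too T^*M$. For a submanifold $C$, we denote by $I_C^2$ the space of functions, possibly vector valued, which vanish on $C$ together with their differential. The Euler vector field of a vector space or of a vector bundle is $\E$. Local statements are statements about germs.

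\section{Commuting vector fields, isotropy algebras, cocycles and gauge transformations}\label{section2}

In this section, $h$ is a symmetric bivector field on an open subset of a vector space $V$. The first two paragraphs recall facts from \cite{BB,ABB1} in the form we need.

\paragraph{The local action of $V^*$} For $\xi\in V^*$ put $X_\xi(x)=h(x)\xi$. Equation \eqref{codazzi} reads
\begin{equation}\label{commute}
d_xX_\eta(X_\xi(x))=d_xX_\xi(X_\eta(x)),\qquad \xi,\eta\in V^*.
\end{equation}
So $h$ is a K-V structure if and only if the $X_\xi$ commute. We assume this from now on and denote by $\Phi_\xi$ the time one flow of $X_\xi$. The $\Phi_\xi$ form a local action of $(V^*,+)$ which preserves every $X_\eta$ and whose orbits are the leaves. In particular $\ker h\subset V^*$ is constant along each leaf. The metric of a leaf is $g(X_\xi,X_\eta)=h(\xi,\eta)$.

\paragraph{Isotropy algebras} At each point $x$, define a commutative product on $V^*$ by
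\[ \la\xi\bullet_x\eta,v\ra=d_xh(v)(\xi,\eta)=\la\eta,d_xX_\xi(v)\ra. \]
Let $\A_x=\ker h(x)=(\im h(x))^\circ$. By \eqref{commute},
\begin{equation}\label{kill}
\xi\in\A_x\ \Longrightarrow\ d_xX_\xi\mbox{ vanishes on }\im h(x),\quad\mbox{that is,}\quad \xi\bullet_xV^*\subset\A_x.
\end{equation}
For $\xi\in\A_x$, the endomorphisms $d_xX_\xi$ are the linear parts of commuting vector fields at a common zero. Hence they commute, and $(\A_x,\bullet_x)$ is associative. If $h(0)=0$, the linear part of $h$ at $0$ is $h_{\A_0}$.

Every algebra $\A$ splits uniquely as a product of ideals $\A=\U\oplus\N$ with $\U$ unital and $\N$ nilpotent. Indeed, $\U=e\A$ and $\N=\ker L_e$, where $e$ is the largest idempotent. We call $\N$ the \emph{nilpotent factor} of $\A$.

\begin{Le}\label{projector}
Let $e\in\A_x$ be an idempotent and $\La=d_xX_e$. Then $\La^3=\La^2$, and $\La^2$ is a projector with kernel $(e\A_x)^\circ$ and image $\ker(\La-1)$.
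\end{Le}

\begin{proof}
The transpose $\La^*=e\bullet_x$ maps $V^*$ into $\A_x$ by \eqref{kill}, and it restricts on $\A_x$ to a projector onto $e\A_x$. So $(\La^*)^2$ is a projector onto $e\A_x$ and $(\La^*)^3=(\La^*)^2$.
\end{proof}

\paragraph{Cocycles} Let $\xi\mapsto Y_\xi$ be a linear map from $V^*$ to commuting vector fields on a manifold $P$. A map $\mu:P\too V$ is a \emph{cocycle} if $\la\eta,Y_\xi\mu\ra=\la\xi,Y_\eta\mu\ra$ for all $\xi,\eta$. Every function $u$ on $P$ gives a cocycle $\delta u$, defined by $\la\xi,\delta u\ra=Y_\xi u$. If a cocycle $\mu$ is a diffeomorphism onto an open set, then
\[ h_\mu(\mu(z))\,\xi=(Y_\xi\mu)(z) \]
is symmetric and its vector fields $\mu_*Y_\xi$ commute. So $h_\mu$ is a K-V structure. For the action $X$ of a K-V structure $h$, the identity is a cocycle, $h_{\mathrm{id}}=h$ and $\delta u=h\,du$. We write $H^1(h)$ for the space of germs of cocycles of $X$ at a given point, modulo those of the form $h\,du$.

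\paragraph{Gauge transformations} Whenever we write $h^f=(1+hH_f)^{-1}h$, it is understood that $1+hH_f$ is invertible. The graph of $h^f$ is
\begin{equation}\label{graph}
\{(\xi+H_fv,\,v):\ v=h\xi\}\subset V^*\times V.
\end{equation}
It follows that $h^f$ is symmetric, that $(h^f)^{f'}=h^{f+f'}$ and that $\im h^f=\im h$. The metric of each leaf becomes $g+H_f$. Moreover,
\begin{equation}\label{difference}
h^f-h=-(1+hH_f)^{-1}hH_fh=-h(1+H_fh)^{-1}H_fh.
\end{equation}
Hence $(h^f-h)(\xi,\eta)$ vanishes to second order at $x$ when $\xi,\eta\in\A_x$, and the isotropy algebras are unchanged.

The next proposition turns the search for a gauge transformation into a linear problem.

\begin{pr}\label{dictionary}
\begin{enumerate}
\item[$(i)$] Every gauge transform of a K-V structure is a K-V structure.
\item[$(ii)$] Let $Q\subset P$ be a submanifold and $u\in I_Q^2$. Suppose that the cocycles $\mu$ and $\mu'=\mu+\delta u$ are local diffeomorphisms at $p\in Q$. Then $h_{\mu'}=(h_\mu)^f$ near $\mu(p)$ for some $f\in I_{\mu(Q)}^2$.
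\end{enumerate}
\end{pr}

\begin{proof}
$(i)$ Fix $p$. After subtracting an affine function from $f$ we have $df(p)=0$, and $\Psi_f(x)=\Phi_{df(x)}(x)$ is defined near $p$. The derivative of $\xi\mapsto\Phi_\xi(x)$ in the direction $\eta$ is $X_\eta(\Phi_\xi x)=d_x\Phi_\xi(X_\eta(x))$. Therefore, with $\xi=df(x)$,
\[ d_x\Psi_f=d_x\Phi_\xi\circ(1+h(x)H_f(x)). \]
So $\Psi_f$ is a local diffeomorphism exactly when $h^f$ is defined, and then
\begin{equation}\label{pullback}
\Psi_f^*X_\eta=(1+hH_f)^{-1}X_\eta=h^f\eta.
\end{equation}
These vector fields commute.

$(ii)$ Using $\mu$ as a chart, we may suppose that $\mu=\mathrm{id}$, $h_\mu=h$ and $\mu'=\mathrm{id}+h\,du$. Put
\[ K(x,\xi)=\int_0^1\la\xi,\Phi_{t\xi}(x)\ra\,dt. \]
The differential of $\xi\mapsto\Phi_\xi(x)$ is the symmetric map $h(\Phi_\xi x)$, so $\partial_\xi K=\Phi_\xi(x)$ by the Poincar\'e lemma. Also
\[ \la\partial_xK,X_\eta(x)\ra=\int_0^1\la\xi,X_\eta(\Phi_{t\xi}x)\ra\,dt=\int_0^1\la\eta,X_\xi(\Phi_{t\xi}x)\ra\,dt=\la\eta,\Phi_\xi(x)-x\ra, \]
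that is, $\Phi_\xi(x)=x+h(x)\partial_xK(x,\xi)$. Since $\partial_xK=\xi+O(|\xi|^2)$, the equation $\partial_xK(x,\xi)=du(x)$ has a smooth solution $\xi(x)$ near $p$, and $\xi=0$ on $Q$. Then $\mu'(x)=\Phi_{\xi(x)}(x)$. Define $f$ by
\[ f(\mu'(x))=K(x,\xi(x))-u(x)-\la\xi(x),\mu'(x)\ra. \]
The differential of the right hand side is $-\la\xi,d\mu'\ra$, so $df(\mu'(x))=-\xi(x)$. Thus $f\in I_Q^2$ and $\Psi_f$ is the inverse of $\mu'$. By \eqref{pullback}, $h_{\mu'}\eta=\mu'_*X_\eta=h^f\eta$.
\end{proof}

\section{The splitting theorem}\label{section3}

In this section, we describe a K-V structure near a point in terms of data on a transversal.

\paragraph{Transverse data} Let $h$ have rank $r$ at $p$. Choose affine coordinates $(x,y)\in V=\R^r\times W$ centered at $p$ such that $\im h(p)=\R^r\times\{0\}$. We call them \emph{adapted}. Note that $\A_p=W^*$. On $T=\{x=0\}$ write
\[ h(0,y)=\begin{pmatrix}A&B^*\\B&D\end{pmatrix},\qquad c=BA^{-1},\qquad k=D-BA^{-1}B^*. \]
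Here $A(0)$ is invertible, while $B(0)$ and $D(0)$ vanish. Let $c_1,\ldots,c_r:W\too W$ be the columns of $c$. We call $(k,c)$ the \emph{transverse data} of $h$. The tensor $k$ is the structure induced on a transversal in \cite{ABB2}.

The relation $(\dot x,\dot y)=h(0,y)(\alpha,\beta)$ implies $\dot y=c\dot x+k\beta$, and $(\dot x,\beta)$ are free parameters on the graph of $h(0,y)$. By \eqref{graph}, passing to $h^f$ replaces $\beta$ by $\beta+f_{yx}\dot x+f_{yy}\dot y$. So the transverse data of $h^f$ are
\begin{equation}\label{law}
k^{f|_T}\esp (1+kf_{yy})^{-1}(c-kf_{yx}),
\end{equation}
the derivatives of $f$ being taken on $T$. The matrix $1+hH_f$ is block triangular at $p$, with diagonal blocks $1+Af_{xx}$ and $1$. Hence $h^f$ is defined near $p$ whenever $f_{xx}(p)=0$.

\begin{theo}\label{splitting}
With the notations above, the following hold.
\begin{enumerate}
\item[$(i)$] The tensor $k$ is a K-V structure on $W$ which vanishes at $0$ and has isotropy algebra $\A_p$. The $c_i$ are cocycles of $k$ vanishing at $0$.
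\item[$(ii)$] Conversely, let $k$ be a K-V structure on $W$ and let $c_1,\ldots,c_r$ be cocycles of $k$, all vanishing at $0$. Put $Z_i=\partial_{x_i}+c_i$. Then
\begin{equation}\label{model}
h_{k,c}\Big(y+\sum_ix_iZ_i(y)\Big)=\sum_iZ_i(y)\otimes Z_i(y)+k(y)+\sum_ix_i\,d_yc_i\circ k(y)
\end{equation}
defines a K-V structure near $0$ with transverse data $(k,c)$.
\item[$(iii)$] If $h$ has transverse data $(k,c)$, then $h=(h_{k,c})^f$ for some $f\in I_T^2$.
\item[$(iv)$] Two structures with transverse data $(k,c)$ and $(k',c')$ differ by a gauge transformation with $f|_T=0$ if and only if $k=k'$ and $[c_i]=[c_i']$ in $H^1(k)$ for all $i$.
\end{enumerate}
\end{theo}

\begin{proof}
$(i)$ The map $\psi(\theta,y)=\Phi_{(\theta,0)}(0,y)$ is a local diffeomorphism at the origin and $\psi^*X_{dx_i}=\partial_{\theta_i}$. On $T$ we have $X_{(0,\beta)}=X_{(c^*\beta,0)}+(0,k\beta)$. So $Y_\xi=\psi^*X_\xi$ is given at $\theta=0$ by
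\begin{equation}\label{Y}
Y_{(\alpha,\beta)}=\sum_i\big(\alpha_i+\la\beta,c_i(y)\ra\big)\partial_{\theta_i}+k(y)\beta.
\end{equation}
This formula holds for all $\theta$, because $Y_\xi$ commutes with the $\partial_{\theta_i}$. The bracket of $Y_{(\alpha,\beta)}$ and $Y_{(\alpha',\beta')}$ is
\[ \sum_i\big(\la\beta',dc_i(k\beta)\ra-\la\beta,dc_i(k\beta')\ra\big)\partial_{\theta_i}+[k\beta,k\beta']. \]
It vanishes identically if and only if $k$ is a K-V structure and the $c_i$ are cocycles. Finally $k-D$ vanishes to second order at $0$, so the isotropy algebra of $k$ is $\A_p$.

$(ii)$ By the same computation, the vector fields \eqref{Y} commute. The map $\sigma(\theta,y)=y+\sum_i\theta_iZ_i(y)$ is a local diffeomorphism, and $Y_\xi\sigma$ is the right hand side of \eqref{model}, with $x=\theta$, applied to $\xi$. That tensor is symmetric since the $c_i$ are cocycles. So $\sigma$ is a cocycle and $h_{k,c}=h_\sigma$. The transverse data are read off at $x=0$.

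$(iii)$ We have $h=h_\psi$, and $\mu=\psi-\sigma$ is a cocycle vanishing at $\theta=0$. Its components $\mu_i=\la dx_i,\mu\ra$ satisfy $\partial_{\theta_i}\mu_j=\partial_{\theta_j}\mu_i$. Hence $u=\int_0^1\sum_i\theta_i\mu_i(s\theta,y)\,ds$ satisfies $\partial_{\theta_i}u=\mu_i$, and $u$ vanishes to second order at $\theta=0$. The cocycle $\mu-\delta u$ has zero $x$-components. By the cocycle identity with $\xi=dx_i$, it is independent of $\theta$. It vanishes at $\theta=0$, so $\psi=\sigma+\delta u$. Proposition \ref{dictionary} gives the result.

$(iv)$ If $f|_T=0$, then \eqref{law} leaves $k$ unchanged and replaces $c_i$ by $c_i-k\,d(\partial_{x_i}f|_T)$. Conversely, suppose $k'=k$ and $c_i'=c_i-k\,du_i$. The gauge transformation by $\sum_ix_iu_i(y)$ makes the transverse data equal, and then $(iii)$ applies.
\end{proof}

\begin{remark}
For $c=0$, the model \eqref{model} is the product of $\sum_i\partial_{x_i}\otimes\partial_{x_i}$ and $k$. A gauge transformation by a function of $y$ takes products to products. So, by $(iv)$, $h$ is a gauge transform of a product structure on $\R^r\times W$ if and only if all the classes $[c_i]$ vanish. This identifies the obstruction behind the counterexample of \cite[Section 2.3]{ABB1}.
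\end{remark}

\section{Unital submanifolds and linearization around them}\label{section4}

In this section, we treat the unital factor of the isotropy algebra.

\paragraph{The submanifold of an idempotent} An embedded submanifold $C$ is \emph{invariant} if $\im h(q)\subset T_qC$ for all $q\in C$. It need not be affine. If $C$ is invariant and $\xi\in\A_q$, then $X_\xi$ is tangent to $C$ and vanishes at $q$, so $d_qX_\xi$ preserves $T_qC$. Hence $T_qC^\circ$ is an ideal of $\A_q$.

\begin{Def}
An invariant submanifold $C$ is called unital if, for every $q\in C$, the algebra $T_qC^\circ$ has a unit $e(q)$.
\end{Def}

The section $e$ is smooth, being the unique solution of a smooth family of linear systems. An embedded leaf with unital isotropy algebras is a unital submanifold. The next proposition provides many others.

\begin{pr}\label{idempotent}
Let $p$ be any point and let $e$ be an idempotent of $\A_p$. There is a unique germ of unital submanifold $C$ through $p$ with $T_pC^\circ=e\A_p$.
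\end{pr}

\begin{proof}
Work in an affine chart. By Lemma \ref{projector}, the map $\eta\mapsto2e\bullet_p\eta-\eta$ is invertible. So the equation $\epsilon\bullet_x\epsilon=\epsilon$ has a unique solution $\epsilon(x)\in V^*$ near $e$, smooth in $x$ near $p$. Put $Z(x)=h(x)\epsilon(x)$ and $\La_x=d_xX_\xi$, where $\xi=\epsilon(x)$ is frozen. For $\eta\in V^*$, \eqref{commute} gives at $x$
\[ \la\eta,Z\ra=\la\epsilon\bullet_x\epsilon,X_\eta\ra=\la\epsilon,\La_xX_\eta\ra=\la\epsilon,d_xX_\eta(Z)\ra=\la\eta,\La_xZ\ra. \]
Thus
\begin{equation}\label{fixed}
(\La_x-1)Z(x)=0.
\end{equation}
At a zero $q$ of $Z$, $\epsilon(q)$ is an idempotent of $\A_q$. We have $d_qZ=\La_q+h(q)\circ d_q\epsilon$, and therefore
\begin{equation}\label{conormal}
\eta\circ d_qZ=\eta,\qquad\eta\in\epsilon(q)\A_q.
\end{equation}
By \eqref{conormal} at $q=p$, the set $C=\{x:Z(x)\in(e\A_p)^\circ\}$ is a submanifold near $p$ with $T_pC^\circ=e\A_p$. By Lemma \ref{projector}, $\La_x-1$ is injective on $(e\A_p)^\circ$ for $x=p$, hence for $x$ near $p$. So $Z$ vanishes on $C$ by \eqref{fixed}. Now \eqref{conormal} gives $\epsilon(q)\A_q\subset T_qC^\circ$ for $q\in C$. The dimension of $\epsilon(q)\A_q$ is the rank of the projector $\La_q^2$, which is constant by continuity. Hence $T_qC^\circ=\epsilon(q)\A_q$, and $C$ is invariant and unital.

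If $C'$ is another such submanifold, its unit section coincides with $\epsilon$ near $p$. So $Z$ vanishes on $C'$, whence $C'\subset C$. The dimensions are equal.
\end{proof}

\paragraph{The linear action on the normal bundle} From now on $C$ is a unital submanifold. For $q\in C$ put $\La_q=d_qX_{e(q)}$. Since $T_qC^\circ=e(q)\A_q$, Lemma \ref{projector} shows that
\[ T_qM=T_qC\oplus E_q,\qquad E_q=\ker(\La_q-1), \]
and that $\Pi_q=\La_q^2$ is the projector onto $E_q$. So $E$ is a smooth vector bundle over $C$, and we identify $C$ with its zero section. In the three lemmas below we work in an affine chart, near a point $(q_0,0)$ of $E$, and we put $\tau(q,v)=q+v$.

\begin{Le}\label{curves}
For $(q,v)\in E$ near $(q_0,0)$ there is a unique curve $\gamma=\gamma_{q,v}:[0,1]\too V$ such that
\begin{equation}\label{ode}
s\gamma'(s)=X_{e(q)}(\gamma(s))\ \mbox{ for }s>0\esp\gamma(s)=q+sv+O(s^2).
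\end{equation}
The map $\psi(q,v)=\gamma_{q,v}(1)$ is smooth and $\psi-\tau\in I_C^2$.
\end{Le}

\begin{proof}
The spectrum of $\La_q$ lies in $\{0,1\}$, so $X_{e(q)}$ is $\frac32$-Lipschitz near $q$ for a suitable norm. By Gronwall's inequality in the variable $\ln s$, the difference $\Delta$ of two solutions satisfies $|\Delta(s)|\leq(s/t)^{3/2}|\Delta(t)|$ for $0<t<s$ small. Since $\Delta(t)=O(t^2)$, we get $\Delta=0$ near $0$, hence on $[0,1]$.

For the existence, write $X_{e(q)}(q+z)=\La_qz+R(q,z)(z,z)$, with $R$ smooth and valued in bilinear maps. Look for $\gamma(s)=q+sv+s^2w(s)$. As $\La_qv=v$, the equation becomes
\[ sw'+(2-\La_q)w=\varrho,\qquad\varrho(s)=R\big(q,sv+s^2w(s)\big)\big(v+sw(s),v+sw(s)\big). \]
It is satisfied by any continuous solution $w$ of
\[ w(s)=\int_0^1t^{1-\La_q}\varrho(ts)\,dt,\qquad t^{1-\La_q}=\Pi_q+t(1-\Pi_q)-t\ln t\,(\La_q-\Pi_q). \]
The right hand side is a smooth map of $(q,v,w)$ with values in $C^0([0,1],V)$, where $w$ also lies in this Banach space. At $(q_0,0,0)$ it vanishes, and so does its derivative in $w$. The implicit function theorem gives a solution $w$ which is smooth in $(q,v)$. So $\psi$ is smooth. By uniqueness, $\psi(q,sv)=\gamma_{q,v}(s)=q+sv+O(s^2)$ for $0\leq s\leq1$, which gives $\psi-\tau\in I_C^2$.
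\end{proof}

\begin{Le}\label{equivariance}
The vector fields $Y_\xi(q,v)=(X_\xi(q),d_qX_\xi(v))$ are tangent to $E$ and commute. Moreover $\psi_*Y_\xi=X_\xi$.
\end{Le}

\begin{proof}
The $Y_\xi$ are the tangent lifts of the $X_\xi$, so they commute. Let $\eta$ be small, and put $q'=\Phi_\eta(q)\in C$ and $v'=d_q\Phi_\eta(v)$. We must show that $v'\in E_{q'}$ and $\Phi_\eta\circ\gamma_{q,v}=\gamma_{q',v'}$.

Since $\A_{q'}=\A_q$ as subspaces of $V^*$, the element $\nu=e(q')-e(q)$ lies in $\A_q$. The map $d_q\Phi_\eta$ sends $T_qC$ onto $T_{q'}C$ and conjugates $d_qX_{e(q')}$ to $\La_{q'}$. So $d_qX_{e(q')}$ induces the identity on $V/T_qC$, as does $\La_q$. Hence $d_qX_\nu$ takes its values in $T_qC$. It also commutes with $\La_q$ and so preserves $E_q$. Therefore $d_qX_\nu(v)=0$. This gives $d_qX_{e(q')}(v)=v$, and so $\La_{q'}v'=v'$.

For small $t$, the map $\Phi_{t\nu}$ preserves $X_{e(q)}$ and fixes $q$, and its differential at $q$ fixes $v$. So $\Phi_{t\nu}\circ\gamma_{q,v}$ solves \eqref{ode} and is equal to $\gamma_{q,v}$. Thus $X_\nu$ vanishes along $\gamma_{q,v}$, and hence along $\Phi_\eta\circ\gamma_{q,v}$. Along this last curve we then have $X_{e(q)}=X_{e(q')}$. So it solves \eqref{ode} for the data $(q',v')$.
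\end{proof}

\begin{Le}\label{cohomology}
Every cocycle $\mu$ of the action $Y$ satisfies $\mu(q,v)=\mu(q,0)+\delta u(q,v)$, where
\[ u(q,v)=\int_0^1\big\la e(q),\mu(q,sv)-\mu(q,0)\big\ra\,\frac{ds}{s}. \]
If $\mu\in I_C^2$ then $u\in I_C^2$.
\end{Le}

\begin{proof}
The maps $\kappa_s(q,v)=(q,sv)$, $0\leq s\leq1$, commute with the action. So $\mu\circ\kappa_0$ is a cocycle, and we may suppose $\mu|_C=0$. On the fiber $E_q$ the Euler vector field is $\E=Y_{e(q)}$. Fix $\xi$ and $q$, and put $\nu=d_qe(X_\xi(q))\in V^*$. Since $Y_\xi$ is a linear vector field, $Y_\nu=[Y_\xi,\E]=0$ at the points of $E_q$. By the cocycle identity, on $E_q$,
\[ \E\la\nu,\mu\ra=\la\nu,Y_{e(q)}\mu\ra=\la e(q),Y_\nu\mu\ra=0. \]
So $\la\nu,\mu\ra$ is constant on the rays of $E_q$, and hence zero. Therefore, on $E_q$,
\[ Y_\xi\la e,\mu\ra=\la\nu,\mu\ra+\la e(q),Y_\xi\mu\ra=\la\xi,Y_{e(q)}\mu\ra=\E\la\xi,\mu\ra. \]
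It follows that $Y_\xi u=\int_0^1(\E\la\xi,\mu\ra)\circ\kappa_s\,\frac{ds}{s}=\la\xi,\mu\ra$. The last assertion is clear from the formula for $u$.
\end{proof}

\paragraph{The linearization theorem} The map $\tau(q,v)=\exp_q(v)$ is a diffeomorphism from a neighborhood of $C$ in $E$ onto a neighborhood of $C$ in $M$. On the latter, define $h^\lin$ by the formula, written in an affine chart,
\[ h^\lin(q+v)=h(q)+d_qh(v),\qquad q\in C,\ v\in E_q. \]
It depends only on the $1$-jet of $h$ along $C$, and it has the same $1$-jet.

\begin{theo}\label{around}
Let $C$ be a unital submanifold, compact or not, of a K-V manifold $(M,\na,h)$. Then $h^\lin$ is a K-V structure, and there is a unique germ $f\in I_C^2$ along $C$ such that $h=(h^\lin)^f$. More precisely, $f\mapsto(h^\lin)^f$ is a bijection from the germs in $I_C^2$ onto the germs of K-V structures having the same $1$-jet as $h$ along $C$.
\end{theo}

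\begin{proof}
Near a point of $C$ we have $Y_\xi\tau=h^\lin(q+v)\xi$. So $\tau$ is a cocycle and $h^\lin=h_\tau$ is a K-V structure. By Lemma \ref{equivariance}, $\psi$ is a cocycle and $h=h_\psi$. By Lemmas \ref{curves} and \ref{cohomology}, $\psi=\tau+\delta u$ with $u\in I_C^2$. Proposition \ref{dictionary} gives $f\in I_C^2$ with $h=(h^\lin)^f$ near that point.

Let $f_1,f_2$ be two such functions on a set which is star-shaped in the fibers of $E$. Comparing the metrics of the leaves, we see that $H_{f_1-f_2}$ vanishes on $\im h^\lin\times\im h^\lin$. Since $h^\lin(q+sv)e(q)=sv$, the function $s\mapsto(f_1-f_2)(q+sv)$ is affine. It vanishes to second order at $0$, so $f_1=f_2$. This proves the uniqueness, and it shows that the local functions glue along $C$.

Any K-V structure with the same $1$-jet as $h$ along $C$ has $C$ as a unital submanifold and has the same $h^\lin$. So it is of the stated form. Conversely, let $f\in I_C^2$. Along $C$, $H_f$ takes its values in $TC^\circ\subset\ker h$, so $h^f$ is defined near $C$. By \eqref{codazzi}, $dX_\eta(X_\xi)=h(\xi\bullet\eta)$, and hence
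\[ (hH_fh)(\xi,\eta)=X_\xi X_\eta f-\big(h(\xi\bullet\eta)\big)f. \]
This lies in $I_C^2$, because vector fields tangent to $C$ preserve $I_C^2$. By \eqref{difference}, $h^f-h\in I_C^2$. The same argument applies to $h^\lin$.
\end{proof}

\section{The normal form at an arbitrary point}\label{section5}

We now combine the two previous sections.

\begin{theo}\label{main}
Let $(M,\na,h)$ be a K-V manifold and let $p$ be any point of $M$. Let $r$ be the rank of $h(p)$ and $m$ the dimension of the nilpotent factor of $\A_p$. Fix adapted affine coordinates $(x,y)\in\R^r\times W$ and let $k$ be the transverse structure. Then there exist
\begin{enumerate}
\item[$(a)$] an $m$-dimensional $k$-invariant submanifold $S\subset W$ through $0$, with a smooth splitting $W=T_qS\oplus E_q$, $q\in S$,
\item[$(b)$] maps $c_1,\ldots,c_r:S\too W$ vanishing at $0$,
\item[$(c)$] a smooth function $f$ near $p$,
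\end{enumerate}
such that, with $Z_i=\partial_{x_i}+c_i$,
\begin{equation}\label{normal}
h^f\Big(q+v+\sum_ix_iZ_i(q)\Big)=\sum_iZ_i(q)\otimes Z_i(q)+k(q)+d_qk(v)+\sum_ix_i\,d_qc_i\circ k(q)
\end{equation}
for all small $q\in S$, $v\in E_q$ and $x\in\R^r$. In particular, the affine subspaces $F_q=q+E_q+\mathrm{span}\{Z_i(q)\}$ have codimension $m$ and foliate a neighborhood of $p$. The tensor $h^f$ is affine along each of them, and its local action permutes them.
\end{theo}

\begin{proof}
By Theorem \ref{splitting}, $k$ vanishes at $0$ and has isotropy algebra $\A_p$. Apply Proposition \ref{idempotent} to $k$ and to the largest idempotent of $\A_p$. We get a unital submanifold $S$ of dimension $m$, with its bundle $E$. Let $\pi(q+v)=q$.

By Theorem \ref{around}, $k^{f_1}=k^\lin$ for some function $f_1(y)$. By \eqref{law}, the transverse data of $h^{f_1}$ are $(k^\lin,\tilde c)$ for some cocycles $\tilde c_i$ of $k^\lin$. The action of $k^\lin$ is $\tau_*Y$. So Lemma \ref{cohomology} gives
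\[ \tilde c_i=c_i\circ\pi+k^\lin du_i,\qquad c_i=\tilde c_i|_S. \]
By Theorem \ref{splitting} $(iv)$, a further gauge transformation takes $h^{f_1}$ to the model \eqref{model} with data $(k^\lin,c\circ\pi)$. The map $\pi$ sends the vector field $k^\lin\beta$ to $k\beta|_S$. So, at $y=q+v$, we have $d_y(c_i\circ\pi)\circ k^\lin(y)=d_qc_i\circ k(q)$, and \eqref{model} becomes \eqref{normal}.

The map $(q,v,x)\mapsto q+v+\sum_ix_iZ_i(q)$ is a local diffeomorphism at the origin, and the right hand side of \eqref{normal} is affine in $(v,x)$. By \eqref{Y}, the projection onto $q$ sends $h^f(\alpha,\beta)$, viewed as a vector field, to $k\beta|_S$. So the local action permutes the $F_q$.
\end{proof}

When $m=0$, we obtain the extension of \cite[Theorem 7.1]{BB} to nonlinear structures.

\begin{co}\label{unital}
Suppose that $\A=\A_p$ has a unit $1$. In any adapted affine coordinates $(x,y)\in\R^r\times\A^*$, there is a smooth function $f$ on a neighborhood $U$ of $p$ such that
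\[ h^f=\sum_{i=1}^r\partial_{x_i}\otimes\partial_{x_i}+h_\A(y). \]
The leaves of $h|_U$ are the connected components of the sets $U\cap(\R^r\times\mathcal O)$, where $\mathcal O=\{\exp(L_a^*)(y_0):a\in\A\}$ and $y_0\in\A^*$. The metric of such a leaf has the local potential
\begin{equation}\label{potential}
\tfrac12|x|^2+\la a-1,y\ra-f(x,y),
\end{equation}
where $a=a(y)$ is any smooth local solution of $y=\exp(L_a^*)(y_0)$.
\end{co}

\begin{proof}
Here $S=\{0\}$, $E_0=\A^*$, $c_i=0$ and $d_0k=h_\A$, which gives the formula for $h^f$. The leaves of $h$ are those of $h^f$, and their metrics differ by $H_f$. On $\mathcal O$ put $\phi(y)=\la a(y)-1,y\ra$. A vector $v$ tangent to $\mathcal O$ satisfies $v=L_{da(v)}^*y=h_\A(y)\,da(v)$. In particular $\la1,v\ra=\la da(v),y\ra$, so $d\phi(v)=\la a,v\ra$. Hence $\na d\phi(v,w)=\la da(v),w\ra$, which is the metric defined by $h_\A$.
\end{proof}

\begin{remark}
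The corollary applies in particular to the linear structure of the algebra $\R^r\times\A$ at the point $(1,\ldots,1,0)$. So every germ with unital isotropy algebra is, up to an affine map and a gauge transformation, a germ of one of the structures \eqref{linear}. When $r=0$, Theorem \ref{around} says more: the solutions of \eqref{codazzi} with $1$-jet $h_\A$ at $0$ are exactly the $(h_\A)^f$, $f\in I_{\{0\}}^2$, and $f$ is unique. Their affine isomorphism classes are therefore the orbits of $\mathrm{Aut}(\A)$ in the space of such germs $f$.
\end{remark}

\paragraph{Optimality} The following deformation is suggested by the covariance matrix $\mathrm{diag}(z)-z\otimes z$ of the multinomial law.

\begin{Le}\label{deformation}
Let $\N$ be a nilpotent algebra and let $\rho$ be a function on $\N^*$ with $h_\N\,d\rho=0$. Then $h_\N(z)+\rho(z)\,z\otimes z$ is a K-V structure. Moreover, $z\notin\im h_\N(z)$ for every $z\neq0$.
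\end{Le}

\begin{proof}
Let $a^*$ be the linear function on $\N^*$ defined by $a\in\N$, and let $X_a=L_a^*$. The new vector fields are $X_a+\rho a^*\E$. We have $[X_a,X_b]=0$ and $[\rho a^*\E,\rho b^*\E]=0$, while $[X_a,\rho b^*\E]=\rho\,(ab)^*\E$ is symmetric in $a$ and $b$. So the new vector fields commute. If $z=L_a^*z$ then $z=0$, since $L_a$ is nilpotent.
\end{proof}

\begin{pr}\label{optimal}
Let $r\geq0$ and let $\A=\U\oplus\N$ be any algebra, with nilpotent factor $\N$ of dimension $m$. On $\R^r\times\U^*\times\N^*$, with coordinates $(x,w,z)$, consider
\[ h=\sum_i\partial_{x_i}\otimes\partial_{x_i}+h_\U(w)+h_\N(z)+z\otimes z. \]
This K-V structure has rank $r$ and isotropy algebra $\A$ at $0$. No gauge transform of $h$ is affine near $0$ along a linear subspace of codimension less than $m$.
\end{pr}

\begin{proof}
The first assertion follows from Lemma \ref{deformation} with $\rho=1$. A subspace of codimension less than $m$ contains a vector $z\in\N^*\setminus\{0\}$. Since $z\notin\im h_\N(z)$, there is $\eta\in\N$ with $h_\N(z)\eta=0$ and $\la\eta,z\ra=1$. Then $h(tz)\eta=t^2z$, and
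\[ h^f(tz)\eta=t^2\big(1+h(tz)H_f(tz)\big)^{-1}z. \]
This is $O(t^2)$ and is nonzero for small $t\neq0$. So it is not affine in $t$.
\end{proof}

\section{The linearization problem and examples}\label{section6}

A germ of K-V structure vanishing at $0$ is called \emph{linearizable} if it is a gauge transform of its linear part. We first determine the algebras for which this is automatic.

\begin{theo}\label{iff}
For an algebra $\A$, the following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] $\A$ has a unit.
\item[$(ii)$] Every germ of K-V structure with $1$-jet $h_\A$ at $0$ is linearizable.
\item[$(iii)$] Every germ of K-V structure with the same Taylor series as $h_\A$ at $0$ is linearizable.
\item[$(iv)$] Every K-V structure which is sufficiently $C^1$-close to $h_\A$ on a closed ball centered at $0$ has a zero in this ball.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{around} with $C=\{0\}$ gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is clear.

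$(i)\Rightarrow(iv)$. For $h_\A$, the vector field of the unit $e$ is $\E$. For a $C^1$-close structure $h$, the field $X_e$ therefore has a zero $q$ in the ball with $d_qX_e$ invertible. By \eqref{kill}, $\im h(q)=0$.

Suppose now that $\A=\U\oplus\N$ with nilpotent factor $\N\neq0$. We show that $(iii)$ and $(iv)$ fail.

Choose $a\in\N\setminus\{0\}$ with $a\N=0$, and let $\rho=\exp(-1/(a^*)^2)$, extended by zero. Then $h_\N\,d\rho=0$. By Lemma \ref{deformation}, $h=h_\A+\rho\,z\otimes z$, where $z$ is the component in $\N^*$, is a K-V structure. It has the same Taylor series as $h_\A$. Where $a^*\neq0$ we have $z\notin\im h_\A$, so the rank of $h$ is that of $h_\A$ plus one. The maximal rank of $h_\A$ is attained on a dense open set. So every neighborhood of $0$ contains points where the rank of $h$ exceeds this maximum. Gauge transformations preserve the rank, so $(iii)$ fails.

Let $a_1,\ldots,a_s$ be a basis of a complement of $\N^2$ in $\N$, and let $\mathfrak m=(t_1,\ldots,t_s)\subset\R[t_1,\ldots,t_s]$. The homomorphism $\varphi:\mathfrak m\too\N$, $t_i\mapsto a_i$, is onto. Its kernel $J$ is nonzero and lies in $\mathfrak m^2$. Comparing orders of vanishing at the origin, we see that $\mathfrak mJ\neq J$. Choose a linear form $\lambda$ on $\mathfrak m$ which vanishes on $\mathfrak mJ$ but not on $J$. Then $B(\varphi(P),\varphi(Q))=\lambda(PQ)$ defines a symmetric bilinear form on $\N$ with $B(ab,c)=B(a,bc)$. This identity is \eqref{codazzi} for $h_\N+tB$ (see also \cite{ABB1}). So $h_\U+h_\N+tB$ is a K-V structure for every $t$. If $h_\N(z)+tB=0$, then $t\lambda=-z\circ\varphi$ on $\mathfrak m^2$. Restricting to $J$ gives $t=0$. Thus there is no zero for $t\neq0$, and $(iv)$ fails.
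\end{proof}

With $\rho=(a^*)^j$ in the proof, one gets polynomial non linearizable structures which agree with $h_\A$ to any prescribed order. For a given structure with arbitrary isotropy algebra, linearizability is decided by a linear equation.

\begin{pr}
A germ of K-V structure $h$ with $h(0)=0$ is linearizable if and only if $\na_\E h-h=hH_uh$ for some function $u$.
\end{pr}

\begin{proof}
The family $h_t(x)=t^{-1}h(tx)$ extends smoothly to $t=0$, and $h_0$ is the linear part of $h$. For any family of functions $f_t$ we have
\[ \frac{d}{dt}h_0^{f_t}=-h_0^{f_t}H_{\dot f_t}h_0^{f_t}. \]
If $h=h_0^f$, then $h_t=h_0^{f_t}$ with $f_t(x)=t^{-1}f(tx)$. Differentiating at $t=1$ gives the equation with $u=f-\E f$. Conversely, suppose the equation holds. We may take $u\in I_{\{0\}}^2$, and we have $\dot h_t(x)=h_t(x)H_u(tx)h_t(x)$. Put $f_t(x)=-\int_0^ts^{-2}u(sx)\,ds$. For small $x$, the matrix $h_0^{f_t}(x)$ solves the same differential equation on $[0,1]$ with the same initial value. Hence $h=h_0^{f_1}$.
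\end{proof}

We close with some examples.

\begin{exem}
In the following three cases, $h$ is any K-V structure with $1$-jet $h_\A$ at $0$, and we apply Corollary \ref{unital}.
\begin{enumerate}
\item Let $\A=\R^d$. Up to affine terms, the potential \eqref{potential} on the open leaves is $\sum_iy_i\ln|y_i|-f$. This is the boundary behavior known in toric geometry \cite{G,Ab,ACGT}.
\item Let $\A=\R[t]/(t^2)$, with coordinates $(y_0,y_1)$ dual to $(1,t)$. Then $h$ is invertible near $0$ exactly where $y_1\neq0$, and there $h^{-1}=\na d(y_0\ln|y_1|-f)$ with $f$ smooth near $0$.
\item Let $\A=\R[s,t]/(s,t)^2$. Then $h$ is degenerate at every point near $0$. Its two dimensional leaves are pieces of the planes which contain the line $\{s^*=t^*=0\}$. So the $1$-jet at one point forces the identity $\det h=0$ on a neighborhood.
\end{enumerate}
\end{exem}

\begin{exem}
On $\R^2$, take $h=\E\otimes\E$ and $p=(1,0)$. The rank is one near $p$. The transverse data on the line $\{(1,y)\}$ are $k=0$ and $c(y)=y$. The class of $c$ is not zero, in agreement with the fact that the leaves are rays and are not parallel. Thus the product decomposition can fail in corank one. The local statement of Theorem 2.11 in the arXiv version of \cite{ABB1}, which we have not used, therefore needs an additional hypothesis.
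\end{exem}

\begin{exem}\label{convex}
Let $F(x)=\frac12|x|^2+O(|x|^3)$ be any germ of function on $\R^d$, and let $(F^{ij})$ be the inverse of its Hessian matrix. On $\R^d\times\R$, put $w=z-F(x)$, $W_i=\partial_{x_i}+(\partial_{x_i}F)\partial_z$ and
\[ h=w^2\,\partial_z\otimes\partial_z+w\sum_{i,j}F^{ij}\,W_i\otimes W_j. \]
Where $w\neq0$, this is the inverse of $\na d(-\ln|w|)=w^{-2}dw\otimes dw+w^{-1}\na dF$. By continuity, $h$ is a K-V structure. Its isotropy algebra at $0$ does not depend on $F$: it is the nilpotent algebra with basis $(e_0,\ldots,e_d)$ whose only nonzero products are $e_i^2=e_0$, $1\leq i\leq d$. The zero set of $h$ is the graph of $F$, and gauge transformations preserve it. So, for this single algebra, the classification of germs contains the affine classification of germs of strongly convex hypersurfaces.
\end{exem}

\end{document}
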